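\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Exp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dstar}{d^\star}
\newcommand{\Zall}{Z_{\mathrm{all}}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The phase transition in random regular locked occupation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An occupation problem is a Boolean formula in which each clause has $k$ variables and requires the number of true ones to lie in a fixed set $S \subseteq \{1,\ldots,k-1\}$. It is locked if $S$ contains no two consecutive integers and each variable occurs at least twice. We find the satisfiability threshold of random $d$-regular instances of every locked occupation problem with $k \ge 3$. Let $\dstar$ be the value of $d$ at which
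\[
\max_{0<\pi<1} \ \sum_{s \in S} \binom{k}{s} \big( \pi^s (1-\pi)^{k-s} \big)^{1-1/d} = 1 \, .
\]
Subject to the necessary divisibility condition, a random instance is satisfiable with high probability when $d<\dstar$, and unsatisfiable with high probability when $d>\dstar$. This proves a conjecture of Zdeborov\'a and M\'ezard, extending the known cases $S=\{1\}$ (\textsc{Exact Cover}) and $S=\{2\}$. In particular, it gives the threshold of regular $r$-in-$k$ SAT for all $r$ and $k$. The main step is an entropy inequality for a single clause.
\end{abstract}

\section{Introduction}

Fix $k \ge 3$ and a nonempty set $S \subseteq \{1,\ldots,k-1\}$. A $d$-regular instance of $S$-SAT is a bipartite multigraph joining $n$ variables of degree $d \ge 2$ to $m=dn/k$ clauses of degree $k$. An assignment satisfies it if, in each clause, the number of true variables (counted with multiplicity) belongs to $S$. We call $S$ \emph{locked} if it contains no two consecutive integers. The choice $S=\{1\}$ is \textsc{Exact Cover}, and $S=\{r\}$ is \textsc{Positive $r$-in-$k$ SAT}.

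The random instance $F_{n,d,k}$ comes from the configuration model, in which the $dn$ copies of variables are matched uniformly at random to the $km$ copies of clauses. Throughout, $d$, $k$ and $S$ are fixed. If a satisfying assignment has $t$ true variables, and $m_s$ clauses contain $s$ of them, then
\begin{equation}
\label{eq:profile}
\sum_{s \in S} m_s = m \, , \qquad \sum_{s \in S} s \, m_s = dt \, .
\end{equation}
We call $n$ \emph{admissible} if these equations have a solution in nonnegative integers, and we let $n \to \infty$ through admissible values.

Our result is that the first moment bound is exact for every locked $S$.

\begin{theorem}
\label{thm:main}
Let $k \ge 3$, let $S$ be locked, and let $\dstar$ be the unique root in $(1,\infty)$ of
\begin{equation}
\label{eq:psi}
\psi(d) = \max_{0<\pi<1} \ \ln \sum_{s \in S} \binom{k}{s} \big( \pi^s (1-\pi)^{k-s} \big)^{1-1/d} \, .
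\end{equation}
For every integer $d \ge 2$,
\[
\lim_{n \to \infty} \Pr[\mbox{$F_{n,d,k}$ is satisfiable}]
= \begin{cases} 0 & d > \dstar \\ 1 & d < \dstar \, . \end{cases}
\]
Moreover, if $d<\dstar$ then the number $\Zall$ of satisfying assignments obeys $m^{-1} \ln \Zall \to \psi(d)$ in probability.
\end{theorem}

\noindent
The root exists and is unique because $\psi$ is continuous and strictly decreasing, positive at $d=1$, and negative for large $d$. For $S=\{r\}$ the maximum is at $\pi=r/k$. Writing $h(\pi)=-\pi\ln\pi-(1-\pi)\ln(1-\pi)$, we get
\begin{equation}
\label{eq:rink}
\dstar = \frac{k\,h(r/k)}{k\,h(r/k)-\ln\binom{k}{r}} \, .
\end{equation}
If we regard the clauses as vertices and the variables as hyperedges, this is the threshold for a random $k$-regular $d$-uniform hypergraph to have an $r$-factor.

The theorem leaves out the case where $d$ equals $\dstar$, which happens for instance when $d=k$ is even and $S$ consists of the odd numbers. It cannot happen for $S=\{r\}$. Indeed, if~\eqref{eq:rink} were an integer then $k^k/(r^r(k-r)^{k-r})$ would be an integer. This forces $k=2r$, and then $\binom{2r}{r}$ would be a power of two, which is false for $r \ge 2$.

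Locked problems were introduced by Zdeborov\'a and M\'ezard~\cite{locked1,locked2}, who derived~\eqref{eq:psi} and the corresponding expression for the second moment. Their conjecture that the resulting threshold is exact is recorded by Moore~\cite{moore}, who proved it for $S=\{1\}$. In the language of perfect matchings in hypergraphs, that case goes back to Cooper, Frieze, Molloy and Reed~\cite{cfmr}. Panagiotou and Pasch~\cite{pp} proved it for $S=\{2\}$, and posed $S=\{r\}$ as an open problem, even for $k=2r$ or for $k$ large compared to $r$. Like these papers, we use the second moment method followed by small subgraph conditioning~\cite{robinson-wormald,janson,wormald}. The difficulty is to show that the second moment is dominated by uncorrelated pairs of assignments.

We do not maximize over the overlap of the two assignments directly. Instead we condition on one of them, which leaves a first moment problem in which the $k$ positions of a clause may have different biases. Related reductions have appeared before. Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{gsv} used matrix norms to reduce second moments to first moments on random bipartite graphs. Frieze and P\'erez-Gim\'enez~\cite{fpg} recently used the sharp entropy inequality of Bristiel and Caputo for permutations~\cite{bc} to decompose random regular hypergraphs into perfect matchings.

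The new ingredient here is Lemma~\ref{lem:key}, which says that unequal biases never help. We attach the weight $\ell/\sinh\ell$ to a position whose bias has log-odds $\ell$. In Section~\ref{sec:asym} we show that a maximum with unequal biases has total weight at most $d$. In Section~\ref{sec:locked} we show that, for a locked problem with $3 \le d<\dstar$, a maximum has total weight greater than $d$.

We write $H$ for entropy, $I$ for mutual information and $D$ for Kullback--Leibler divergence, all with natural logarithms. For numbers $p,p' \in [0,1]$, $\KL{p'}{p}$ is the divergence between the corresponding Bernoulli distributions. The number of ones in a word $x$ is $|x|$. As usual, $f \sim g$ means $f/g \to 1$, and an event holds with high probability if its probability tends to $1$.

\section{The first and second moments}
\label{sec:moments}

Let $\theta=1-1/d$, and let $\Omega=\{x \in \{0,1\}^k : |x| \in S\}$ be the set of words that satisfy a clause. Then $\Omega$ is invariant under permutations of the coordinates, and no two of its words differ in exactly one coordinate. We call a distribution \emph{symmetric} if it is invariant under these permutations.

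For a distribution $P$ on $\Omega$ with marginals $P_j=P(X_j=1)$, define
\[
\Phi(P) = H(P) - \theta \sum_{j=1}^k h(P_j) \, .
\]
For $p \in [0,1]^k$, let $Q_p$ be the product distribution on $\{0,1\}^k$ with marginals $p$, and define
\[
\Psi(p) = \ln \sum_{x \in \Omega} Q_p(x)^\theta \, , \qquad
P_p(x) = \e^{-\Psi(p)} \, Q_p(x)^\theta \quad (x \in \Omega) \, .
\]
Thus $\psi(d)$ is the maximum of $\Psi$ over constant vectors. The functions $\Phi$ and $\Psi$ are related by the usual duality between entropy inequalities and Brascamp--Lieb inequalities~\cite{cc}. Specifically, expanding the definitions shows that any $P'$ supported within the support of $P_p$ obeys
\begin{equation}
\label{eq:gibbs}
\Phi(P') = \Psi(p) - \KL{P'}{P_p} + \theta \sum_j \KL{P'_j}{p_j} \, .
\end{equation}
Choosing $p$ to be the marginals of $P'$ gives
\begin{equation}
\label{eq:PhiPsi}
\Phi(P') \le \Psi(P'_1,\ldots,P'_k) \, .
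\end{equation}

\begin{lemma}
\label{lem:first}
We have $\Exp{\Zall} \le \e^{m\psi(d)+O(\log n)}$. Hence, for $d>\dstar$, with high probability $F_{n,d,k}$ has no satisfying assignment.
\end{lemma}

\begin{proof}
Fix a solution $(m_s),t$ of~\eqref{eq:profile}, which we call a profile, and let $Z$ count the satisfying assignments with this profile. Let $P^{(n)}$ be the symmetric distribution on $\Omega$ in which $|X|=s$ with probability $m_s/m$. Its marginals are $t/n$. Call a $0/1$ labeling of the $km$ clause copies \emph{good} if $m_s$ clauses receive $s$ ones for each $s$. The number of good labelings is $G=m! \prod_s \binom{k}{s}^{m_s}/m_s!$. The random matching turns a given assignment with $t$ true variables into a uniformly random labeling with $dt$ ones. Since $(d-1)n=\theta km$, Stirling's formula gives
\begin{equation}
\label{eq:first}
\Exp{Z} = \binom{n}{t} \, G \left/ \binom{dn}{dt} \right. = \e^{m\Phi(P^{(n)})+O(\log n)} \, .
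\end{equation}
By~\eqref{eq:PhiPsi} we have $\Phi(P^{(n)}) \le \psi(d)$, and there are only polynomially many profiles.
\end{proof}

From now on we assume $2 \le d<\dstar$, so that $\psi(d)>0$. The following lemma, proved in the next two sections, is what makes the second moment method exact.

\begin{lemma}
\label{lem:key}
If the entries of $p \in [0,1]^k$ take exactly two distinct values, then $\Psi(p)<\psi(d)$.
\end{lemma}

Fix a maximizer $\pi$ in~\eqref{eq:psi}, and let $P=P_{(\pi,\ldots,\pi)}$. By~\eqref{eq:gibbs} and~\eqref{eq:PhiPsi}, every symmetric $P'$ obeys
\begin{equation}
\label{eq:symstab}
\theta k \, \KL{P'_1}{\pi} \le \KL{P'}{P} \, .
\end{equation}
Taking $P'=P$ shows that $P$ has marginals $\pi$, and hence that $\Phi(P)=\psi(d)$. Since $S$ is locked, $X_1$ is determined by the other coordinates, so $H(P) \le (k-1)h(\pi)$. Therefore $0<\Phi(P) \le (k/d-1)h(\pi)$, and $d<k$.

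Let $\kappa$ be the correlation coefficient of $X_1$ and $X_2$ under $P$. Apply~\eqref{eq:symstab} to $P'(x) \propto P(x)\,\e^{\varepsilon|x|}$ and expand to second order in $\varepsilon$. This gives
\[
0 \le 1+(k-1)\kappa = \frac{\Var\,|X|}{k\pi(1-\pi)} \le \frac1\theta \le 2 \, ,
\]
so that
\begin{equation}
\label{eq:kappa}
|\kappa| \le \frac{1}{k-1} \, , \qquad \beta := (d-1)(k-1)\kappa^2 \le \frac{d-1}{k-1} < 1 \, .
\end{equation}

We can add $d$ to one $m_s$ and subtract $d$ from another, adjusting $t$, without violating~\eqref{eq:profile}. So every large admissible $n$ has a profile with $P^{(n)}=P+O(1/n)$. We fix such a profile, and let $Z$ be the number of satisfying assignments that have it. By~\eqref{eq:first}, $m^{-1}\ln\Exp{Z} \to \psi(d)$.

\begin{lemma}
\label{lem:second}
If $d<\dstar$ then $\Exp{Z^2}/\Exp{Z}^2 \to (1-\beta)^{-1/2}$.
\end{lemma}

\begin{proof}
A pair of good labelings gives each clause two words $x,y \in \Omega$. Its \emph{table} $M$ records how many clauses have each possible value of $(|x|,|y|,x \cdot y)$, and its \emph{overlap} $w$ is the sum of $x \cdot y$ over the clauses. We identify $M/m$ with a distribution $R$ of $(X,Y) \in \Omega^2$ that is invariant under simultaneous permutations of the coordinates. Under $R$, both $X$ and $Y$ have distribution $P^{(n)}$. Let $\Pr[M]$ be the probability that two independent, uniformly random good labelings have table $M$.

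Let $b_N(w)$ be the probability that two independent random subsets of $\{1,\ldots,N\}$, each of size $Nt/n$, share $w$ elements. If two assignments have $w/d$ true variables in common, the random matching turns them into a uniformly random pair of labelings with $dt$ ones each and overlap $w$. Hence
\begin{equation}
\label{eq:ratio}
\frac{\Exp{Z^2}}{\Exp{Z}^2} = \sum_{M:\ d \mid w} \Pr[M] \, \frac{b_n(w/d)}{b_{dn}(w)} \, .
\end{equation}
By Stirling's formula the summand is $\e^{-mJ(R)+O(\log n)}$, where
\[
J(R) = I(X;Y) - \theta k \, I(X_1;Y_1) \, .
\]

We claim that if $R$ is invariant as above and $X,Y$ both have distribution $P$, then $J(R)>0$ unless $R=P \otimes P$. Let $R^x$ be the distribution of $Y$ given $X=x$. Its marginals take at most two values, one where $x_j=0$ and one where $x_j=1$. Using $H(Y_j \mid X_j) \ge H(Y_j \mid X)$, then~\eqref{eq:PhiPsi} and Lemma~\ref{lem:key}, we get
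\[
\psi(d)-J(R) = H(Y \mid X) - \theta \sum_j H(Y_j \mid X_j)
\le \sum_x P(x)\,\Phi(R^x) \le \psi(d) \, .
\]
Suppose $J(R)=0$. Equality in the first step says that $R^x_j = R(Y_1=1 \mid X_1=x_j)$ for all $x$ and $j$. Equality in the second says that $R^x_j$ does not depend on $j$. Every $x \in \Omega$ contains both a zero and a one, so $X_1$ and $Y_1$ are independent. Then $I(X;Y)=J(R)=0$, proving the claim.

Next we expand around the product distribution. Write $R=(1+f)(P \otimes P)$, where $f$ ranges over the invariant functions that have mean zero given $X$ and mean zero given $Y$. We give this space the inner product of $L^2(P \otimes P)$. It contains the function
\[
\chi(x,y) = \sum_j \frac{(x_j-\pi)(y_j-\pi)}{\pi(1-\pi)} \, , \qquad \text{with} \quad \|\chi\|^2 = k\big(1+(k-1)\kappa^2\big) \, .
\]
The correlation coefficient of $X_1$ and $Y_1$ under $R$ is $\langle f,\chi\rangle/k$, so
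\[
J(R) = \frac12 \|f\|^2 - \frac{\theta}{2k} \langle f,\chi\rangle^2 + O(\|f\|^3) \, .
\]
This quadratic form is positive definite, since $1-\theta\|\chi\|^2/k=(1-\beta)/d>0$.

Now define $f$, $\chi$ and the inner product using $P^{(n)}$ in place of $P$. The same expansion holds uniformly in $n$, and its coefficients converge to those above. Together with the claim, continuity and compactness, this gives $J(R) \ge c\|f\|^2$ for some $c>0$, all large $n$ and all tables. Thus the tables with $\|f\|>m^{-2/5}$ contribute $o(1)$ both to~\eqref{eq:ratio} and to $\sum_M \Pr[M]=1$. Uniformly over the remaining tables, Stirling's formula gives
\[
\Pr[M] \sim c_n \,\e^{-m\|f\|^2/2} \, , \qquad
\frac{b_n(w/d)}{b_{dn}(w)} \sim \sqrt{d}\ \e^{\theta m \langle f,\chi\rangle^2/(2k)} \, ,
\]
where $c_n$ does not depend on $M$.

In this region the tables are the points of a translate of a fixed lattice of full rank. We can change $w$ by one, by moving a clause from type $(s,s,s)$ to type $(s,s,s-1)$. So the tables with $d \mid w$ form a coset of a sublattice of index $d$. Dividing~\eqref{eq:ratio} by $\sum_M \Pr[M]$ and replacing both sums by Gaussian integrals, we obtain
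\[
\frac{\Exp{Z^2}}{\Exp{Z}^2} \sim \frac{\sqrt{d}}{d} \left( 1-\frac{\theta\|\chi\|^2}{k} \right)^{\!-1/2} \to (1-\beta)^{-1/2} \, . \qedhere
\]
\end{proof}

\section{Maxima with unequal biases}
\label{sec:asym}

A bit with log-odds $x$ has variance $v(x)=1/(4\cosh^2(x/2))$, which is also the derivative of its mean with respect to $x$. The function $v$ is even, log-concave, and decreasing in $|x|$. Let $\bar v[x,y]$ be its average over $[x,y]$, and define
\[
K(x) = \bar v[0,|x|] = \frac{\tanh(x/2)}{2x} \, , \qquad
g(x) = \frac{v(x)}{K(x)} = \frac{x}{\sinh x} \, ,
\]
with $K(0)=1/4$ and $g(0)=1$. The \emph{weight} of a vector $p \in (0,1)^k$ is
\[
W(p) = \sum_{j=1}^k g\!\left( \ln \frac{p_j}{1-p_j} \right) \, .
\]

We need the Kearns--Saul inequality~\cite{kearns-saul,bk}. It states that if a bit $B$ has mean $q$ and log-odds $x$, then
\begin{equation}
\label{eq:ks}
\ln \Exp{\e^{y(B-q)}} \le \frac{K(x)\,y^2}{2} \quad \text{for all real $y$} \, .
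\end{equation}
Taking Legendre transforms gives $\KL{q'}{q} \ge (q'-q)^2/(2K(x))$ for all $q'$. Also, comparing power series shows that $3\sinh x \le x(2+\cosh x)$ for $x \ge 0$, that is,
\begin{equation}
\label{eq:pade}
g(x) \ge \frac{3}{2+\cosh x} \, .
\end{equation}
The logarithmic derivative of $K^3/v$ is $(2+\cosh x)/\sinh x-3/x$, so $K^3/v$ is nondecreasing in $|x|$.

Let $\mathcal{D}$ be the compact set of vectors in $[0,1]^k$ whose entries take at most two distinct values. The next lemma does not use the fact that $S$ is locked.

\begin{lemma}
\label{lem:asym}
Suppose that $p$ maximizes $\Psi$ on $\mathcal{D}$, that $\Psi(p)>0$, and that $p$ is not constant. Then $p \in (0,1)^k$, the marginals of $P_p$ are $p$, $d \ge 3$, and $W(p) \le d$.
\end{lemma}

\begin{proof}
In this proof $P=P_p$ and $\alpha=1/(d-1)$, so that $1/\theta=1+\alpha=\alpha d$. The coordinates fall into two classes, of sizes $k_1,k_2 \ge 1$, on which $p$ takes the values $\pi_1 \ne \pi_2$. By~\eqref{eq:gibbs}, \eqref{eq:PhiPsi} and the maximality of $p$,
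\begin{equation}
\label{eq:stab}
\theta \sum_j \KL{P'_j}{p_j} \le \KL{P'}{P} \qquad \text{whenever $(P'_1,\ldots,P'_k) \in \mathcal{D}$} \, .
\end{equation}
Taking $P'=P$ shows that the marginals of $P$ are $p$.

Suppose $\pi_1=0$. Since $\Psi \le 0$ on $\{0,1\}^k$, we have $0<\pi_2<1$, so some word in the support of $P$ has a one in class 2. Moving that one to class 1 gives another word of $\Omega$. If we raise $\pi_1$ to $\varepsilon$, this word adds $\Theta(\varepsilon^\theta)$ to $\e^{\Psi}$, while the existing terms lose $O(\varepsilon)$. This contradicts maximality. The other boundary cases are symmetric, so $p \in (0,1)^k$.

By exchanging the classes, and replacing $S$ with $k-S$ if necessary, we can assume that $\pi_1$ and $\pi_2$ have log-odds $a$ and $-b$ respectively, where $-b<a \le b$. Let $\tau=a+b>0$, $v_1=v(a)$ and $v_2=v(b)$. We must show that $d \ge 3$ and $k_1 g(a)+k_2 g(b) \le d$.

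\medskip\noindent\emph{The correlation between the classes.}
Fix $i$ in class 1 and $j$ in class 2, and write $\Cov(X_i,X_j)=-c=-\rho\sqrt{v_1v_2}$. Swapping these two coordinates preserves $\Omega$, so
\[
\e^{\theta\tau} = \frac{P(X_i=1,X_j=0)}{P(X_i=0,X_j=1)}
= \frac{\pi_1(1-\pi_2)+c}{\pi_2(1-\pi_1)+c}
= \frac{\e^{\tau/2}+\rho}{\e^{-\tau/2}+\rho} \, .
\]
Solving for $\rho$ gives
\begin{equation}
\label{eq:rho}
\rho = \frac{\sinh(\tau/(2d))}{\sinh(\theta\tau/2)} \ge \frac{\alpha\tau}{2\sinh(\tau/2)} \, .
\end{equation}
If $d=2$ then $\rho=1$, so $X_i \ne X_j$ always. This is impossible: $P$ has full support on $\Omega$, which contains a word with $x_i=x_j$ because $k \ge 3$. Thus $d \ge 3$.

Since $\pi_1-\pi_2=2\sqrt{v_1v_2}\,\sinh(\tau/2)$, the bound~\eqref{eq:rho} says that $c \ge \alpha v_1v_2/\bar v[-b,a]$. We always have $\bar v[-b,a] \le K(a)$, and if $a \le 0$ we also have $\bar v[-b,a] \le K(b)$. Hence
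\begin{equation}
\label{eq:c}
c/v_2 \ge \alpha g(a) \, , \qquad \text{and} \qquad c/v_1 \ge \alpha g(b) \quad \text{if $a \le 0$} \, .
\end{equation}

\medskip\noindent\emph{Small perturbations.}
Let $N_1,N_2$ be the numbers of ones in the two classes, and let $\Sigma$ be the covariance matrix of $(N_1/\sqrt{k_1v_1},\,N_2/\sqrt{k_2v_2})$. Apply~\eqref{eq:stab} to $P' \propto P\,\e^{\varepsilon_1N_1+\varepsilon_2N_2}$ and expand to second order. We find that $\Sigma-\theta\Sigma^2$ is positive semidefinite, so the eigenvalues of $\Sigma$ are at most $1/\theta=\alpha d$. Therefore $d\,\mathrm{Id}-\Sigma/\alpha$ is positive semidefinite. Calling its diagonal entries $k_1e_1$ and $k_2e_2$, we have
\begin{equation}
\label{eq:psd}
e_1,e_2>0 \, , \qquad e_1e_2 \ge \rho^2/\alpha^2 \, .
\end{equation}

Given $|X|=s$, the probability that $N_2=r$ is proportional to $\binom{k_2}{r}\binom{k_1}{s-r}\e^{-\theta\tau r}$. Binomial coefficients are log-concave, so these distributions have monotone likelihood ratios, and $\Exp{N_2 \mid |X|=s}$ is nondecreasing in $s$. The same holds for $N_1$. Hence $N_1$ and $N_2$ both have nonnegative covariance with $N_1+N_2$, which means that $\Var\,N_1$ and $\Var\,N_2$ are at least $k_1k_2c$. With~\eqref{eq:c}, this gives
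\begin{equation}
\label{eq:rows}
k_1g(a)+k_2e_2 \le d \, , \qquad \text{and} \qquad k_1e_1+k_2g(b) \le d \quad \text{if $a \le 0$} \, .
\end{equation}
If $e_2 \ge g(b)$ we are done. Otherwise~\eqref{eq:psd} gives
\begin{equation}
\label{eq:e1}
e_1 \ge \frac{\rho^2}{\alpha^2 g(b)} \, .
\end{equation}
If $a \le 0$, then $\rho^2 \ge \alpha^2g(a)g(b)$ by~\eqref{eq:c}. So $e_1 \ge g(a)$, and we are again done by~\eqref{eq:rows}.

\medskip\noindent\emph{Moving one coordinate.}
It remains to treat the case where $0<a \le b$ and~\eqref{eq:e1} holds. Here we use global maximality, by moving $i$ into class 2. Let $P'(x) \propto P(x)\,\e^{-\theta\tau x_i}$. Under $P'$, the bit $X_i$ has log-odds
\[
\ell = a-\theta\tau = -b+\tau/d \in (-b,0) \, .
\]
Let $\pi'$ be its mean, and let $\delta=\pi_1-\pi'$. Since $P'$ is invariant under swapping $i$ with any $j$ in class 2, all of class 2 now has marginal $\pi'$. On the other hand, the distribution of $X$ given $X_i$ is unchanged, so the marginal of any $X_j$ has moved by $-\delta\,\Cov(X_i,X_j)/v_1$. In particular $\pi'-\pi_2=\delta c/v_1$. Writing $V_1=\bar v[\ell,a]$ and $V_2=\bar v[-b,\ell]$, we have $\delta=\theta\tau V_1$ and $\pi'-\pi_2=\tau V_2/d$, so
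\begin{equation}
\label{eq:c2}
c = \alpha v_1V_2/V_1 \, .
\end{equation}
The other $k_1-1$ coordinates of class 1 have marginal $\pi_1+\rho_1\delta$, where $-\rho_1$ is the correlation coefficient within class 1 under $P$. (Set $\rho_1=0$ if $k_1=1$.) The definition of $e_1$ gives $(k_1-1)\rho_1=\alpha(k_1e_1-1)$.

Thus the marginals of $P'$ lie in $\mathcal{D}$. Let
\[
D_0=\KL{\pi'}{\pi_1} \, , \qquad D_1=\KL{\pi_1+\rho_1\delta}{\pi_1} \, , \qquad D_2=\KL{\pi'}{\pi_2} \, .
\]
Since $\KL{P'}{P}=D_0$, the inequality~\eqref{eq:stab} becomes
\begin{equation}
\label{eq:move}
(k_1-1)D_1+k_2D_2 \le \alpha D_0 \, .
\end{equation}
We bound $D_1$ and $D_2$ from below in terms of the two quantities
\[
\omega = \big(v(\ell)/v_2\big)^{1/3} \ge 1 \, , \qquad \gamma = 2v_1D_0/\delta^2 \, .
\]

The divergence $D_0$ is the left side of~\eqref{eq:ks} with $q=\pi'$ and $y=\theta\tau$. Also $K(\ell) \le \omega K(b)$, by the monotonicity of $K^3/v$. So~\eqref{eq:ks} and its Legendre transform give
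\begin{equation}
\label{eq:D0}
D_0 \le \tfrac12\,\omega K(b)\,\theta^2\tau^2 \, , \qquad
g(a) \le \gamma \le \omega\,v_1K(b)/V_1^2 \, .
\end{equation}
Log-concavity gives $v(-b+u\tau/d) \ge v_2\,\omega^{3u}$ for $0 \le u \le 1$. By Jensen's inequality, $V_2 \ge v_2\,\omega^{3/2}$ and
\begin{equation}
\label{eq:D2}
D_2 = \frac{\tau^2}{d^2}\int_0^1 u\,v(-b+u\tau/d)\,\mathrm{d}u
\ge \frac{\tau^2}{2d^2}\,v_2\,\omega^2
\ge \alpha^2\omega\,g(b)\,D_0 \, .
\end{equation}
Combining~\eqref{eq:e1}, \eqref{eq:c2} and~\eqref{eq:D0} gives
\[
e_1 \ge \frac{v_1K(b)}{V_1^2}\,\frac{V_2^2}{v_2^2} \ge \omega^2\gamma \, .
\]
Since $a>0$, we have $v \le v_1$ on $[a,\infty)$. So for $q=\pi_1$ and $y \ge 0$, the left side of~\eqref{eq:ks} is at most $v_1y^2/2$, and hence $D_1 \ge y\rho_1\delta-v_1y^2/2$. Choosing $y=2\alpha D_0/\delta$, we get
\begin{equation}
\label{eq:D1}
(k_1-1)D_1 \ge \alpha^2D_0\,\big(2(k_1e_1-1)-(k_1-1)\gamma\big) \, .
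\end{equation}
Substituting~\eqref{eq:D2} and~\eqref{eq:D1} into~\eqref{eq:move} and dividing by $\alpha^2D_0$ yields
\[
k_1(2e_1-\gamma)+k_2\,\omega\,g(b) \le d+1-\gamma \, .
\]
Now $2e_1-\gamma \ge (2\omega^2-1)\gamma \ge \omega g(a)$, so
\begin{equation}
\label{eq:almost}
\omega\,W(p) \le d+1-g(a) \, .
\end{equation}

Finally, we bound $\omega$. The function $C(x)=\ln\cosh(x/2)$ is convex and increasing on $[0,\infty)$, with $C(0)=0$. Since $b \ge a$ and $\tau \ge 2a$,
\[
\ln\omega = \tfrac23\big(C(b)-C(b-\tau/d)\big) \ge \tfrac23\big(C(a)-C(a-2a/d)\big) \ge \frac{4\,C(a)}{3d} \, .
\]
Moreover $\frac43C(a) \ge 1-g(a)$, since both sides vanish at $a=0$ and
\[
-g'(a) = g(a)\left(\coth a-\frac1a\right) \le \frac{a^2}{3\sinh a} \le \frac{4\sinh^2(a/2)}{3\sinh a} = \tfrac43\,C'(a) \, .
\]
Thus $\omega \ge 1+(1-g(a))/d$, and~\eqref{eq:almost} gives $W(p) \le d$.
\end{proof}

\section{Maxima of locked problems}
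\label{sec:locked}

We now use the fact that $S$ is locked to bound the weight from the other side. We start with three inequalities for a single bit.

\begin{lemma}
\label{lem:bit}
Let $0<p \le 1/2$, $z=p/(1-p)$, $\xi=1-2p$ and $g=g(\ln z)$. Then
\begin{enumerate}
\item[(a)] $h(p) \le g \cdot (\ln 2-\xi^2/27)$;
\item[(b)] $p$ is at most each of \ $\ln(1+z)$, \ $\frac{7}{10}\ln(1+z)+\frac{g}{16}$, \ and \ $\frac12\ln(1+z)+\frac{g}{6}$;
\item[(c)] $\big(1-\frac{2g}{7}\big)\ln\frac{1}{1-z} \ge 0.95\,\ln(1+z)$ if $z<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we use the series
\[
h(p)=\ln 2-\sum_{j \ge 1}\frac{\xi^{2j}}{2j(2j-1)} \, , \qquad
g=1-\sum_{j \ge 1}\frac{2\,\xi^{2j}}{4j^2-1} \, .
\]
The right side of (a) minus the left is $\sum_{j \ge 1}a_j\xi^{2j}$, where $a_1=\frac12-\frac23\ln 2-\frac1{27}>0$ and
\[
(4j^2-1)\,a_j = \frac{2j+1}{2j}+\frac{2(2j+1)}{27(2j-3)}-2\ln 2 \qquad (j \ge 2) \, .
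\]
This expression decreases in $j$ and is eventually negative. So for some $j_0$ we have $a_j>0$ exactly when $j \le j_0$. Letting $\xi \to 1$ shows that $\sum_j a_j=0$. Therefore $\sum_j a_j\xi^{2j} \ge \xi^{2j_0}\sum_j a_j=0$.

For (b), we use $p=z/(1+z)$, $\ln(1+z) \ge 2z/(2+z)$, and $g \ge 6z/(1+4z+z^2)$, which is~\eqref{eq:pade}. The first bound is immediate, and the third reduces to $z \le 1$. The second reduces to $6-35z+55z^2+16z^3 \ge 0$, which holds because $35^2<4 \cdot 6 \cdot 55$.

For (c), since $(\artanh u)/u$ is increasing,
\[
\frac{\ln(1+z)}{-\ln(1-z)} = \frac{\artanh\,(z/(2+z))}{\artanh\,(z/(2-z))} \le \frac{2-z}{2+z} \le 1-z+\frac{z^2}{2} \, .
\]
Also $g=-2z\ln z+z^2g \le -2z\ln z+z^2$. As $\frac47<0.58$ and $\frac27+0.475<0.8$, it suffices to show that
\[
-0.58\ln z+0.8z-0.05/z \le 0.95 \, .
\]
The derivative of the left side is $0.8(z-0.1)(z-0.625)/z^2$. So its maximum on $(0,1]$ is at $z=0.1$ or $z=1$, where its values are $0.915\ldots$ and $0.75$.
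\end{proof}

\begin{lemma}
\label{lem:locked}
Let $S$ be locked and let $d \ge 3$ be an integer. Suppose that $p \in (0,1)^k$, that the marginals of $P_p$ are $p$, and that $\Psi(p)>0$. Then $W(p)>d$.
\end{lemma}

\begin{proof}
We use only that no two words of $\Omega$ differ in exactly one coordinate. Complementing individual coordinates preserves this, so we can assume $p_j \le 1/2$ for all $j$. Write $P=P_p$ and $Q=Q_p$, define $z_j,\xi_j,g_j$ as in Lemma~\ref{lem:bit}, and let
\[
L=\sum_j\ln(1+z_j) \, , \qquad q=Q(\mathbf{0})=\e^{-L} \, , \qquad B=\prod_j(1-z_j) \, .
\]
Note that $\prod_j\xi_j=qB$. Suppose for a contradiction that $\sum_j g_j \le d$.

Let $w_j=g_j/d$. Add a dummy index $0$ with $z_0=0$, $\xi_0=1$ and $w_0=1-\sum_{j \ge 1}w_j \ge 0$, and let
\[
u=\sum_{j \ge 0}w_j(1-z_j) \in [0,1] \, , \qquad \eta=\frac1d\sum_{j \ge 1}h(p_j) \, .
\]
We have $\xi_j=(1-z_j)/(1+z_j)$, whose square is a convex function of $z_j$. So Lemma~\ref{lem:bit}(a) and Jensen's inequality give
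\begin{equation}
\label{eq:eta}
\eta+\frac{w_0}{2} \le \sum_{j \ge 0}w_j\left(\ln 2-\frac{\xi_j^2}{27}\right)
\le \ln 2-\frac{u^2}{27(2-u)^2} \le \ln 2-\frac{u^2\e^u}{108} \, .
\end{equation}
Since $h(p_j)=\ln(1+z_j)+g_j(1-z_j)/2$, it follows that
\begin{equation}
\label{eq:L}
L/d = \eta+w_0/2-u/2 \le \ln 2-u/2 \, .
\end{equation}
The distributions $P$ and $Q$ have the same marginals, so $\Psi(p)=\Phi(P)=\eta-\KL{P}{Q}$. Thus the hypothesis $\Psi(p)>0$ has two consequences:
\begin{equation}
\label{eq:positive}
\KL{P}{Q}<\eta \, , \qquad P(\mathbf{0})<q^\theta=q\,\e^{L/d} \le 2q\,\e^{-u/2} \, .
\end{equation}

\medskip\noindent\emph{A lower bound on $B$.}
We can sample from $Q$ by fixing each coordinate to $0$ with probability $\xi_j$, and choosing it uniformly otherwise. If at least one coordinate is uniform, we land in $\Omega$ with probability at most $1/2$. Hence $Q(\Omega) \le (1+qB)/2$, and $Q(\Omega) \le 1/2$ if $\mathbf{0} \notin \Omega$. Since $-\ln Q(\Omega) \le \KL{P}{Q}<\ln 2$, we conclude that $\mathbf{0} \in \Omega$.

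For any function $f$, the Gibbs variational inequality gives $\KL{P}{Q} \ge \sum_{\Omega}Pf-\ln\sum_{\Omega}Q\,\e^f$. Take $f(\mathbf{0})=-u/2$ and $f=0$ elsewhere. Using~\eqref{eq:positive} and $\ln(1+y) \le y$,
\begin{align*}
\KL{P}{Q} &\ge -uq\,\e^{-u/2}-\ln\left(\frac{1+qB}{2}-q\big(1-\e^{-u/2}\big)\right) \\
&\ge \ln 2-qB+q\big(2-(2+u)\,\e^{-u/2}\big) \, .
\end{align*}
By Jensen's inequality, $2-(2+u)\,\e^{-u/2}=\frac{u^2}{4}\int_0^1 2y\,\e^{-uy/2}\,\mathrm{d}y \ge \frac{u^2}{4}\,\e^{-u/3}$. Comparing with~\eqref{eq:eta} and~\eqref{eq:positive}, we get
\begin{equation}
\label{eq:B}
B > \frac{u^2}{4}\left(\e^{-u/3}+\frac{\e^{L+u}}{27}\right) \ge u^2\left(\frac{\e^L}{729}\right)^{\!1/4} .
\end{equation}
The last step is the arithmetic-geometric mean inequality, with $\e^{-u/3}$ split into three equal parts. In particular $B>0$, so all $z_j<1$ and $u>0$.

\medskip\noindent\emph{A lower bound on $L$.}
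Since $\mathbf{0} \in \Omega$, every other word of $\Omega$ has at least two ones. Thus $\sum_j p_j \ge 2(1-P(\mathbf{0}))$. By~\eqref{eq:positive} and Lemma~\ref{lem:bit}(b),
\begin{equation}
\label{eq:lines}
A(L) := 2\big(1-\e^{-\theta L}\big) < \min\left\{L,\ \frac{7L}{10}+\frac{d}{16},\ \frac L2+\frac d6\right\} .
\end{equation}
The function $A$ is concave. If it is at least one of these three linear functions at both ends of an interval, then $L$ cannot lie in that interval. We apply this to the first linear function on $[0,L_1]$, the second on $[L_1,L_2]$, and the third on $[L_2,L_3]$, as far as the following table goes. The values of $A$ are rounded down.
\[
\begin{array}{c|cc|cc|cc|c}
d & L_1 & A(L_1) & L_2 & A(L_2) & L_3 & A(L_3) & \text{conclusion} \\ \hline
3 & 0.8 & 0.826 & 1.5 & 1.264 & 1.7 & 1.356 & L>1.7 \\
4 & 1.1 & 1.123 & 1.7 & 1.441 & & & L>1.7 \\
5 & 1.2 & 1.234 & 1.6 & 1.443 & & & L>1.6 \\
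6 & 1.3 & 1.323 & 1.5 & 1.426 & & & L>1.5 \\
\ge 7 & 1.38 & \ge 1.387 & & & & & L>1.38
\end{array}
\]

\medskip\noindent\emph{The contradiction.}
The weighted arithmetic-geometric mean inequality gives
\begin{equation}
\label{eq:amgm}
u \ge \prod_j(1-z_j)^{g_j/d} \, .
\end{equation}
First let $d \in \{3,4\}$. Since $g_j \le 1$, we have $B \le u^d$. Then~\eqref{eq:B} and $L>1.7$ give $u^{d-2}>0.294$. But~\eqref{eq:L} gives $u<0.253$ if $d=3$, and $u^2<0.288$ if $d=4$.

Now let $d \ge 5$. By~\eqref{eq:amgm} and Lemma~\ref{lem:bit}(c),
\[
\ln\frac{B}{u^2} \le -\sum_j\left(1-\frac{2g_j}{d}\right)\ln\frac{1}{1-z_j} \le -c_dL \, ,
\]
where $c_5=0.79$, $c_6=0.88$, and $c_d=0.95$ for $d \ge 7$. For $d=5,6$ we used $1-2g_j/d \ge \frac75(1-2/d)(1-2g_j/7)$. Then~\eqref{eq:B} gives $(1+4c_d)L<\ln 729<6.6$. But according to the table, $(1+4c_d)L$ exceeds $6.65$, $6.78$ and $6.62$ in these three cases respectively.
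\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $p$ be any maximizer of $\Psi$ on $\mathcal{D}$, so that $\Psi(p) \ge \psi(d)>0$. If $p$ were not constant, Lemmas~\ref{lem:asym} and~\ref{lem:locked} would give $d<W(p) \le d$. So every maximizer is constant, and the maximum is $\psi(d)$.
\end{proof}

\section{Small subgraph conditioning}

Lemma~\ref{lem:second} shows that $\Pr[Z>0]$ is bounded away from zero. To show that it tends to one, we check that short cycles account for all of the limiting variance of $Z/\Exp{Z}$. Let $C_i$ count the cycles of length $2i$ in $F_{n,d,k}$, and write $(x)_r=x(x-1)\cdots(x-r+1)$. We use Janson's form~\cite{janson} of the method of Robinson and Wormald; see also~\cite{wormald}.

\begin{theorem}[\cite{janson}]
\label{thm:ssc}
Let $Z,C_1,C_2,\ldots$ be nonnegative integer-valued random variables depending on $n$, with $\Exp{Z}>0$. Suppose there are constants $\lambda_i>0$ and $\delta_i>-1$ with the following properties.
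\begin{enumerate}
\item Any finitely many of the $C_i$ converge jointly to independent Poisson variables with means $\lambda_i$.
\item For all fixed $r_1,\ldots,r_j \ge 0$, \ $\Exp{Z\prod_i(C_i)_{r_i}}/\Exp{Z} \to \prod_i\big(\lambda_i(1+\delta_i)\big)^{r_i}$.
\item $\Exp{Z^2}/\Exp{Z}^2 \to \exp\big(\sum_i\lambda_i\delta_i^2\big)<\infty$.
\end{enumerate}
Then $Z/\Exp{Z}$ converges in distribution to a random variable that is almost surely positive.
\end{theorem}

Together with Lemma~\ref{lem:first}, the next statement proves Theorem~\ref{thm:main}.

\begin{theorem}
If $2 \le d<\dstar$, then $m^{-1}\ln\Zall \to \psi(d)$ in probability. In particular, $\Zall>0$ with high probability.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:ssc}, with $Z$, $P$, $\pi$ and $\kappa$ as in Section~\ref{sec:moments}. The first condition is the standard Poisson limit for cycles in the configuration model (see~\cite{wormald,moore}), with
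\[
\lambda_i = \frac{\big((d-1)(k-1)\big)^i}{2i} \, .
\]

For the second condition, we weight each matching by $Z/\Exp{Z}$. This is the same as choosing a uniform assignment with $t$ true variables, a uniform good labeling, and a uniform matching that respects the labels. Condition on the assignment and the labeling, and write $\pi(1)=\pi$ and $\pi(0)=1-\pi$.

Consider rooted, oriented cycles whose variables have the values $y_1,\ldots,y_i$, and set $y_{i+1}=y_1$. Asymptotically there are $n\,\pi(y_j)\,d(d-1)$ ways to choose the $j$th variable and an ordered pair of its copies. There are $m\,k(k-1)\,P(X_1=y_j,X_2=y_{j+1})$ ways to choose the next clause and an ordered pair of its copies with the right labels. The probability that all $2i$ edges are present is asymptotic to $\prod_j(dn\,\pi(y_j))^{-2}$. Multiplying these and dividing by the $2i$ choices of root and orientation gives
\[
\frac{\Exp{ZC_i}}{\Exp{Z}} \to \lambda_i\sum_{y_1,\ldots,y_i}\ \prod_{j=1}^i P(X_2=y_{j+1} \mid X_1=y_j) = \lambda_i\,(1+\kappa^i) \, .
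\]
Here the sum is the trace of the $i$th power of a $2 \times 2$ stochastic matrix with eigenvalues $1$ and $\kappa$. So we set $\delta_i=\kappa^i$, which exceeds $-1$ by~\eqref{eq:kappa}.

For a list of vertex-disjoint cycles, the same count factors into one such term for each cycle. If the cycles are distinct but not disjoint, their union has more edges than vertices. Each vertex can be chosen in $O(n)$ ways and each edge contributes a factor $O(1/n)$, so these lists contribute $O(1/n)$ in total. This establishes the second condition.

The third condition follows from Lemma~\ref{lem:second}, since
\[
\sum_{i \ge 1}\lambda_i\delta_i^2 = \sum_{i \ge 1}\frac{\beta^i}{2i} = -\frac12\ln(1-\beta) \, .
\]
Hence with high probability $\Zall \ge Z \ge \Exp{Z}/n=\e^{m\psi(d)-o(n)}$. The matching upper bound follows from Lemma~\ref{lem:first} and Markov's inequality.
\end{proof}

\end{document}
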